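\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PG}{\mathrm{PG}}

\title{Bounding $(n,r)$-arcs by their tangent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,r)$-arc is a set of $n$ points of $\PG(2,q)$ with at most $r$ on any line. Counting gives $n\leqslant (r-1)q+r$, and for fixed $r\geqslant 3$ coprime to $q$ the known improvements are by an additive constant. We prove that if $q=p^h$, where $h\geqslant 6$ and the prime $p$ is large in terms of $r$, then $n\leqslant (r-1-p^{-6})q+r-1$. Thus, in every sufficiently large characteristic, there is a constant $c<2$ such that $(n,3)$-arcs have at most $cq+2$ points in all large planes. For planes of prime order $p$ we lower the bound $(r-1)p+1$ by a term of order $\sqrt{p/r}$. Both results come from linear equations satisfied by suitably scaled tangent functions, and both give bounds on the length of near-MDS codes.
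\end{abstract}

\section{Introduction}

Let $\PG(2,q)$ be the projective plane over the field $\F_q$, where $q=p^h$ and $p$ is prime.

An {\em $(n,r)$-arc} is a set of $n$ points of $\PG(2,q)$ which meets every line in at most $r$ points. The largest possible $n$ is denoted by $m_r(2,q)$. Looking at the lines through one point of the set gives Barlotti's bound \cite{Barlotti}
$$
m_r(2,q)\leqslant (r-1)(q+1)+1.
$$
Throughout, $r\geqslant 3$.

For $r=3$ the bound is $2q+3$, while cubic curves give examples with about $q+2\sqrt q$ points. A long-standing problem, usually attributed to Blokhuis (see the survey \cite{BH}), is to improve either of the leading constants. In particular, it asks whether $m_3(2,q)\leqslant cq$ for some $c<2$ and all large $q$. Our main theorem gives a positive answer in every fixed, sufficiently large characteristic.

\begin{theorem}\label{main}
If $q=p^h$, where $p\geqslant 10^5r^5$ and $h\geqslant 6$, then
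$$
m_r(2,q)\leqslant \Big(r-1-\frac1{p^6}\Big)q+r-1.
$$
\end{theorem}

The constant depends on $p$, and we do not obtain one that is valid in all characteristics at once. For planes of prime order we prove the following weaker bound.

\begin{theorem}\label{prime}
If $p\geqslant 32(r-1)$ is a prime then
$$
m_r(2,p)\leqslant (r-1)p+3-\left\lfloor\sqrt{\frac{p}{2(r-1)}}\right\rfloor.
$$
In particular, $m_3(2,p)\leqslant 2p+3-\lfloor\sqrt p/2\rfloor$ for $p\geqslant 67$.
\end{theorem}

The theorems have a consequence for codes of every dimension.

\begin{corollary}\label{codes}
Suppose there is a linear $[n,k,d]$ code over $\F_q$ with $k\geqslant 3$ and $n-d=k+r-3$. Under the hypotheses of Theorem~\ref{main} or Theorem~\ref{prime}, the number $n-k+3$ is at most the bound given in that theorem.
\end{corollary}

\begin{proof}
A hyperplane contains at most $k+r-3$ columns of a generator matrix. Factor out the span of $k-3$ independent columns. The other columns give $n-k+3$ vectors of $\F_q^3$, at most $r$ of which lie in any two-dimensional subspace. If they are pairwise independent, they form an $(n-k+3,r)$-arc. If not, some one-dimensional subspace contains $\mu\geqslant 2$ of them. Then $n-k+3\leqslant \mu+(r-\mu)(q+1)\leqslant (r-2)(q+1)+2$, which is below both bounds.
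\end{proof}

A near-MDS code has $d=n-k$, so it is covered by the case $r=3$. Its length is therefore at most $2q+k-1-q/p^6$ in the first situation and $2p+k-\lfloor\sqrt p/2\rfloor$ in the second. The general bound of Dodunekov and Landgev \cite{DL} is $2q+k$.

Thas \cite{Thas} proved in 1975 that $m_3(2,q)\leqslant 2q+1$ for $q>3$. Lunelli and Sce \cite{LS} conjectured that $m_r(2,q)\leqslant (r-1)q+1$ when $r$ and $q$ are coprime. Blokhuis \cite{Blokhuis} proved this for arcs which miss some line, and Ball \cite{Ball1996} proved it for $q$ prime and $r\leqslant (q+3)/2$. To our knowledge, $(r-1)q+1$ had not been improved for any fixed $r$ coprime to $q$ and large $q$. The case that $r$ is a power of $p$ is different. There Barlotti's bound is attained for $q$ even, it is not attained for $q$ odd and $r<q$ \cite{BBM}, and Weiner \cite{Weiner} obtained a gap of order $\sqrt q$ in odd characteristic.

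Our approach is taken from Ball's article \cite{Ball2016} on ordinary arcs, which builds on Segre \cite{Segre} and on \cite{Ball2012}. The tangents at each point are encoded in a polynomial, and these polynomials are scaled compatibly. Interpolation then turns their small degree into linear equations, and a contradiction follows if some combination of the equations has exactly one non-zero term. Scaled tangent functions were used to place arcs on curves of low degree by Ball and Lavrauw \cite{BL}, and were applied to sets with $3$-secants by Ball and Csajb\'ok \cite{BC}.

For $r\geqslant 3$ we have no analogue of Segre's envelope, so we work with equations which involve all the points of the arc. There are more of these than for $r=2$, and the additional ones are what exclude conics. Treating $z^q$ as independent of $z$ in Lemma~\ref{digits} is a device from Stepanov's method. The duality in Lemma~\ref{curved} and Lemma~\ref{separate} is the one behind the Cayley--Bacharach theorem.

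\section{The functions $f_a$}

Let $S$ be an $(n,r)$-arc and write
$$
n=(r-1)(q+1)+1-\delta.
$$
Choose a line at infinity. Let $S_\infty$ be the set of points of $S$ on it, each represented by a direction vector $d\in\F_q^2$. Let $S_0\subset\F_q^2$ be the set of the remaining points, and put $N=|S_0|$. Then
\begin{equation}\label{sizeN}
N\geqslant n-r=(r-1)q-\delta .
\end{equation}
For $a=(x_a,y_a)\in S_0$ and $\xi=(\xi_1,\xi_2)$, define
$$
f_a(\xi)=\frac{(\xi_1^q\xi_2-\xi_1\xi_2^q)^{r-1}}{\prod_{d\in S_\infty}d\cdot\xi\ \prod_{b\in S_0\setminus\{a\}}(a-b)\cdot\xi}.
$$
An affine change of coordinates over $\F_q$, with $\xi$ transformed dually, multiplies all the $f_a$ by the same constant.

\begin{lemma}\label{roots}
The function $f_a$ is a non-zero form of degree $\delta$. If the line through $a$ with direction $d$ contains $i$ points of $S$, then $d\cdot\xi$ is a factor of $f_a$ of multiplicity exactly $r-i$. In particular, $a$ is on at most $\delta$ lines with fewer than $r$ points of $S$.
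\end{lemma}

\begin{proof}
Up to a scalar, $\xi_1^q\xi_2-\xi_1\xi_2^q$ is the product of the forms $d\cdot\xi$ over the $q+1$ directions. So $d\cdot \xi$ occurs $r-1$ times in the numerator and $i-1$ times in the denominator.
\end{proof}

Suppose that a line contains $r$ points of $S_0$, with affine parameters $t_a$, and that $\xi$ is orthogonal to its direction. Then $f_a(\xi)=\gamma/\prod_{b\neq a}(t_a-t_b)$, where $\gamma$ depends only on the line and $\xi$. For $r=2$ this would read $f_a(\xi)=-f_b(\xi)$, which is the scaled form of Segre's lemma of tangents. We use this scaling through the next lemma.

Let $z$ be an indeterminate. Write $f_a=f_a(z,1)$ and $u_a=x_az+y_a$. The $u_a$ are distinct elements of $\F_q[z]$.

\begin{lemma}\label{sumzero}
If $i,j\geqslant 0$ and $iq+j\leqslant N-2$ then
$$
\sum_{a\in S_0} f_a\,x_a^i\,u_a^j=0 .
$$
\end{lemma}

\begin{proof}
By Lagrange interpolation,
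$$
\sum_{a\in S_0}R(u_a)\prod_{b\in S_0\setminus\{a\}}(u_a-u_b)^{-1}=0
$$
for every polynomial $R$ of degree at most $N-2$. Take $R(T)=(T^q-T)^iT^j$ and use $u_a^q-u_a=x_a(z^q-z)$. Both $z^q-z$ and the ratio of $f_a$ to $\prod_{b}(u_a-u_b)^{-1}$ are non-zero and independent of $a$.
\end{proof}

\section{A set of equations associated with an $(n,r)$-arc}

Lemma~\ref{sumzero} involves only powers of one linear form. Since $f_a$ has small degree, we can derive equations which involve arbitrary polynomials. We do this first for non-prime fields and then for prime fields. Put $P=q/p$.

\begin{lemma}\label{digits}
If $i\in\{0,1\}$, $0\leqslant j\leqslant P-\delta-2$ and $H\in\F_q[x,y]$ has degree at most $p-1$, then
$$
\sum_{a\in S_0} f_a^p\,x_a^{pi}\,u_a^{pj}\,H(a)=0 .
$$
\end{lemma}

\begin{proof}
Let $0\leqslant e\leqslant p-1$. Since $r\geqslant 3$, (\ref{sizeN}) gives $iq+j+Pe\leqslant 2q-\delta-2\leqslant N-2$. Apply Lemma~\ref{sumzero} with exponent $j+Pe$ and take $p$-th powers. Since $u_a^q=x_az^q+y_a$, this gives
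$$
\sum_{l=0}^e\binom el z^{ql}\sum_{a\in S_0}(f_ax_a^iu_a^j)^p\,x_a^ly_a^{e-l}=0 .
$$
The inner sums have degree at most $p(\delta+j)<q$ in $z$, and the binomial coefficients are non-zero. Hence every inner sum is zero.
\end{proof}

For a polynomial $H$ in $X=(x,y)$, let
$$
[H]_a=\big(f_a(\partial_x,\partial_y)H\big)(a),
$$
where $f_a$ is again regarded as a binary form. This depends only on the part of degree $\delta$ of the Taylor expansion of $H$ at $a$.

\begin{lemma}\label{derivs}
Suppose that $q=p$. If $\pi$ is a binary form of degree $k\leqslant r-2$ and $H$ has degree at most $p-2$, then
$$
\sum_{a\in S_0}[\pi(X-a)H]_a=0 .
$$
\end{lemma}

\begin{proof}
Let $M(k,i,j)=\sum_a f_a^{(k)}x_a^iu_a^j$, the derivatives being with respect to $z$. Then
$$
M(k+1,i,j)=M(k,i,j)'-jM(k,i+1,j-1).
$$
By Lemma~\ref{sumzero} and induction on $k$, we have $M(k,i,j)=0$ whenever $k(p-1)+ip+j\leqslant N-2$.

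Let $e\leqslant p-2$ and $j=e-\delta+k$. If $j\geqslant 0$, then (\ref{sizeN}) gives $k(p-1)+j\leqslant N-2$. Homogenising $M(k,0,j)=0$, we get
$$
\sum_a(\partial_{\xi_1}^kf_a)(\xi)\,(a\cdot\xi)^j=0.
$$
For $\eta\in\F_p^2$, the term $[(x-x_a)^k(\eta\cdot X)^e]_a$ is equal to $(e!/j!)(\partial_{\xi_1}^kf_a)(\eta)(a\cdot\eta)^j$, and it is zero if $j<0$. This proves the lemma for $\pi=x^k$ and $H=(\eta\cdot X)^e$. After a change of coordinates it holds with $x$ replaced by any linear form. The general case follows by linearity, because the forms of any degree less than $p$ are spanned by powers of linear forms.
\end{proof}

\section{The curve associated with an $(n,r)$-arc}

In this section $q=p^h$, $p\geqslant 10^5r^5$, $h\geqslant 6$ and
$$
\delta=q/p^6,\qquad\text{so that}\qquad P=p^5\delta .
$$
We will show that almost all of $S_0$ lies on a curve of small degree in one of the variables, and then bound the number of points on each component. Put
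$$
m=\lfloor p/(2r)\rfloor,\qquad k=\lceil\sqrt{8rp}\,\rceil .
$$
The assumption on $p$ implies $8r^2\leqslant k\leqslant m/2$ and $64r^2k<p$.

Let $K=\F_q(z)$. On $K^2$ we use the coordinates $x$ and $u=xz+y$, so that $a\in S_0$ is the point $(x_a,u_a)$. Let $V(e,j)$ be the space of polynomials
$$
\sum_{l<j}u^{pl}H_l(x,u),\qquad H_l\in K[x,u],\quad \deg H_l\leqslant e .
$$
By Lemma~\ref{digits},
\begin{equation}\label{eqns}
\sum_{a\in S_0}f_a^pH(a)=0\quad\text{for all }H\in V(p-1,P-\delta-1)+x^pV(p-1,P-\delta-1).
\end{equation}

\begin{lemma}\label{span}
There is an integer $\ell\leqslant q-q/(r+1)$ such that each of the following sets of monomials spans the space of all functions $S_0\to K$:
\begin{enumerate}
\item[(i)] $x^iu^l$, where $i<r$ and $l<\ell$;
\item[(ii)] $x^iu^{l}u^{pl'}$, where $i<r$, $l\leqslant \ell/P$ and $l'<P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $z_0\in\F_q$ gives a parallel class of lines $xz_0+y=\text{constant}$. For at least $q-r$ values of $z_0$, the direction of the class is not a point of $S$. By Lemma~\ref{roots}, at most $n\delta$ lines meet $S_0$ and contain fewer than $r$ points of $S$. So one of these classes contains at most $n\delta/(q-r)\leqslant 2r\delta$ such lines. The number $\ell$ of lines of this class which meet $S_0$ satisfies $\ell\leqslant n/r+2r\delta\leqslant q-q/(r+1)$.

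Set $z=z_0$. Then $u$ takes $\ell$ values on $S_0$, each at no more than $r$ points, and these points have distinct $x$-coordinates. Hence the monomials (i) span all functions on $S_0$, and so do the monomials $x^iu^{pl}$ with $i<r$ and $l<\ell$. The latter are among the monomials (ii), since $u^{p(l'+Pl)}=u^lu^{pl'}$ on $\F_q$. Specialising $z$ cannot increase the rank of a matrix, so both sets span over $K$.
\end{proof}

\begin{lemma}\label{dim}
The restriction of $V(m,\delta)$ to $S_0$ has dimension at most $2rp\delta$.
\end{lemma}

\begin{proof}
We have $r-1+\ell/P\leqslant p-1-m$. So all but at most $2rp\delta$ of the monomials in Lemma~\ref{span}(ii) lie in $V(p-1-m,P-2\delta)$. The restriction of this space to $S_0$ therefore has codimension at most $2rp\delta$. By (\ref{eqns}), it is orthogonal to $V(m,\delta)$ under the form $\sum_af_a^pH(a)H'(a)$, which is non-degenerate on the functions on $S_0$.
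\end{proof}

\begin{lemma}\label{web}
There is a non-zero $F\in\F_q[x,y,\zeta,w]$, of degree at most $k$ in $(x,y)$, less than $2\delta$ in $\zeta$ and less than $\delta$ in $w$, such that
$$
F(x_a,y_a,\zeta,x_a^p\zeta+y_a^p)=0\qquad\text{for all }a\in S_0 .
$$
\end{lemma}

\begin{proof}
Consider the matrix with entries $x_a^iy_a^j(x_a^p\zeta+y_a^p)^l$. Its rows are indexed by $a\in S_0$ and its columns by $(i,j,l)$, where $i+j\leqslant k$ and $l<\delta$. There are more than $4rp\delta$ columns. Putting $\zeta=z^p$ and applying Lemma~\ref{dim}, we see that the rank over $\F_q(\zeta)$ is at most $2rp\delta$.

Look for a vector in the kernel whose entries are polynomials in $\zeta$ of degree less than $2\delta$. There are more than $8rp\delta^2$ unknown coefficients. A basis of the row space, chosen among the rows, imposes at most $2rp\delta\cdot3\delta$ linear conditions on them. So there is a non-zero solution.
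\end{proof}

Define
$$
\bar F(x,u)=F(x,u-xz,z^p,u^p)\in K[x,u].
$$
This polynomial vanishes on $S_0$, and it is non-zero because $k<p$. It has degree at most $k$ in $x$ and less than $p\delta$ in $u$. We will use B\'ezout's theorem on ${\mathbb P}^1\times{\mathbb P}^1$ in the following form: two coprime polynomials, of degree less than $p$ in $x$ and less than $p\delta$ in $u$, have at most $2p^2\delta$ common zeros.

Let $g_1,\ldots,g_s$ be the distinct irreducible factors of $\bar F$ which vanish at more than $p^3\delta$ points of $S_0$, and let $g$ be their product. The factors which do not involve $x$ vanish at fewer than $p\delta$ points of $S_0$ in total, since the $u_a$ are distinct. Hence each $g_j$ has degree $\kappa_j\geqslant 1$ in $x$, and
\begin{equation}\label{left}
|\{a\in S_0: g(a)\neq0\}|\leqslant kp^3\delta+p\delta\leqslant p^4\delta .
\end{equation}
Put $\kappa=\kappa_1+\cdots+\kappa_s$.

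\begin{lemma}\label{kappa}
We have $\kappa\leqslant 8r^2$.
\end{lemma}

\begin{proof}
The monomials $x^iu^lu^{pl'}$, where $i<\kappa$, $l\leqslant m-\kappa$ and $l'<\delta$, lie in $V(m,\delta)$. A non-trivial combination of them is not divisible by $g$. It is therefore coprime to some $g_j$, and by B\'ezout's theorem it does not vanish on all of $S_0$. Now Lemma~\ref{dim} gives $\kappa(m-\kappa+1)\leqslant 2rp$. Since $\kappa\leqslant k\leqslant m/2$, we have $m-\kappa+1\geqslant p/(4r)$.
\end{proof}

Let $A=K(u)[x]/(g)$. This is the product of the fields $A_j=K(u)[x]/(g_j)$. They are separable over $K(u)$, as $\kappa<p$, so the derivation $d/du$ extends to them. Call $g_j$ {\em straight} if $d^2x/du^2=0$ in $A_j$, and {\em curved} otherwise.

Let $W=K(w)$, and make $A$ an algebra over $W$ by $w\mapsto u^p$. It has the basis $x^iu^l$, where $i<\kappa$ and $l<p$. Let $\overline W$ be an algebraic closure of $W$, and put $u_0=w^{1/p}$ and $t=u-u_0$. The polynomial $g(x,u_0)$ has $\kappa$ distinct roots in $\overline W$, so Hensel's lemma gives
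$$
A\otimes_W\overline W=\bigoplus_{i=1}^\kappa\overline W[t]/(t^p),\qquad x\mapsto(x_1(t),\ldots,x_\kappa(t)).
$$
We call the summands {\em branches}. Their {\em base points} $Q_i=(x_i(0),u_0)$ are distinct points of the line $u=u_0$. The factor $g_j$ contributes $\kappa_j$ branches, and a non-zero element of $A_j$ is a unit on each of them.

Consequently $x_i''(0)\neq0$ on a branch of a curved factor, and $x_i(t)$ is linear on a branch of a straight factor. In the second case the branch lies on a line $x=\alpha u+\beta$, and this line passes through no other base point.

\begin{lemma}\label{curved}
Let $U\subseteq A$ be the $W$-span of the monomials $x^iu^l$ and $x^{p+i}u^l$, where $i+l\leqslant p-1$. If $g_j$ is curved then $A_j\subseteq U$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a $W$-linear functional $\phi$ on $A$ which is zero on $U$ but not on $A_j$. Let $A'$ be the product of the curved fields $A_i$ on which $\phi$ is non-zero. The form $(\alpha,\beta)\mapsto\phi(\alpha\beta)$ is non-degenerate on each of these fields, and hence on each of their branches.

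We first reduce to an irreducible curve. Let $H\in W[x,u]$ be a non-zero polynomial of least degree whose image in $A'$ is zero. The polynomial $F(x,u-xz,z^p,w)$ shows that $\deg H\leqslant k$. Since $u$ has degree $p$ over $W$, the polynomial $H$ involves $x$. By minimality, $\partial_xH$ is non-zero in one of the fields of $A'$. Choose a base point belonging to that field, and let $H_1$ be the irreducible factor of $H$ over $\overline W$ which vanishes there. Let $\Gamma$ be the projective curve defined by $H_1$ and let $d$ be its degree.

Let $M$ be the product of $\partial_xH$, of $H/H_1$, and of the equations of the lines containing the straight branches. Then $\deg M\leqslant 2k+\kappa$. Define $\psi(\alpha)=\phi(M\alpha)$ on $A\otimes\overline W$. The functional $\psi$ is non-degenerate on those branches of $A'$ on which $\partial_xH$ is a unit and whose base point is on $\Gamma$. It is zero on all other branches.

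Number the branches of the first kind $1,\ldots,\kappa'$. They are curved and lie on $\Gamma$, and their base points are smooth points of $\Gamma$ at which $t$ is a local parameter. So they form the divisor $D=p(Q_1+\cdots+Q_{\kappa'})$ on $\Gamma$. The base points are collinear, so $1\leqslant\kappa'\leqslant d$.

Both $\psi$ and $\alpha\mapsto\psi(x^p\alpha)$ vanish on the polynomials of degree at most $m'=p-1-2k-\kappa$. The dualising sheaf of $\Gamma$ is ${\mathcal O}_\Gamma(d-3)$. By Serre duality, the two functionals are therefore the residues along $D$ of global sections $\sigma$ and $\sigma'$ of
$$
{\mathcal M}={\mathcal O}_\Gamma(d-3-m')(D).
$$
The section $\sigma$ is non-zero at each $Q_i$, by non-degeneracy. On the $i$-th branch $x^p$ is the constant $c_i=x_i(0)^p$, so $\sigma'-c_i\sigma$ vanishes to order at least $p$ at $Q_i$.

Put $e=2k+\kappa+d-2$, so that $e\leqslant 4k\leqslant p/2$. Then
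$$
0\leqslant\deg{\mathcal M}=\kappa'p-d(p-e).
$$
This gives $d\leqslant2\kappa'\leqslant16r^2$, and so $de\leqslant64r^2k<p$. It follows that $\kappa'=d$ and $\deg{\mathcal M}<p$. Hence $\sigma'=c_1\sigma$, and $c_i=c_1$ for all $i\leqslant\kappa'$. The $c_i$ are distinct, so $d=\kappa'=1$. Thus a curved branch lies on a line, which is a contradiction.
\end{proof}

\begin{lemma}\label{allstraight}
Every $g_j$ is straight.
\end{lemma}

\begin{proof}
Suppose that $g_1$ is curved and put $g'=g/g_1$. For $i<r$ and $l<p$, the element $g'x^iu^l$ lies in $A_1$, and so in $U$. We bound the degrees in $w$ needed to express it.

Let $b(u)$ be the leading coefficient of $g$ with respect to $x$. Suppose that $H\in K[x,u]$ has degree at most $2p$ in $x$ and at most $2p\delta$ in $u$. Division by $g$ shows that $b^{2p}H$ is congruent modulo $g$ to a polynomial of degree less than $\kappa$ in $x$ and at most $4p^2\delta$ in $u$. So the coordinates of $b^{2p}H$ in our basis of $A$ are polynomials in $w$ of degree at most $4p\delta$. Note that $b^{2p}$ is a non-zero element of $W$.

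This applies to $g'x^iu^l$ and to the monomials which span $U$. Choose a basis $\mathcal B$ of $U$ among these monomials. Cramer's rule, with determinants of size at most $\kappa p$, gives identities
$$
\Delta(u^p)\,g'x^iu^l=\sum_{H\in{\mathcal B}}\gamma_{H,i,l}(u^p)\,H\qquad(i<r,\ l<p)
$$
in $A$. Here $\Delta\neq 0$ and the $\gamma_{H,i,l}$ are polynomials over $K$ of degree at most $4\kappa p^2\delta$. By Gauss's lemma these are congruences modulo $g$ in $K[x,u]$, so they hold at every zero of $g$.

Let $\Delta_0(w)=\prod(w-u_a^p)$, the product being over the points $a\in S_0$ with $g(a)\neq0$. Multiply the identities by $\Delta_0(u^p)u^{pl'}$, where $l'\leqslant\ell/p$. They then hold on all of $S_0$. By (\ref{left}), the right-hand sides lie in the space in (\ref{eqns}), since
$$
p^4\delta+4\kappa p^2\delta+\ell/p\leqslant P-\delta-2 .
$$
Therefore
$$
\sum_{a\in S_0}f_a^p\,\Delta_0(u_a^p)\Delta(u_a^p)g'(a)\,x_a^iu_a^l=0\qquad(i<r,\ l<\ell).
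$$
By Lemma~\ref{span}(i), any single term can be isolated by combining these equations. So $\Delta_0(u_a^p)\Delta(u_a^p)g'(a)=0$ for every $a\in S_0$.

However, $g_1$ vanishes at more than $p^3\delta$ points of $S_0$. The first factor vanishes at none of them, the second at no more than $4\kappa p^2\delta$, and the third at no more than $2p^2\delta$. This is a contradiction, since $4\kappa+2<p$.
\end{proof}

Straight factors do occur for sets such as Baer subplanes. The next lemma shows that they cannot contain many points of a set with few points on each line. For a vector $v$, we write $v^{(e)}$ for the vector of $e$-th powers of its coordinates.

\begin{lemma}\label{straight}
A straight factor $g_j$ vanishes at no more than $2r\kappa_j^2P$ points of $S_0$.
\end{lemma}

\begin{proof}
Take a branch of $g_j$ and the line containing it. With $\zeta=z^p$, the polynomial $F$ defines a curve over $W$ of degree less than $p$. This curve contains the branch, so it contains the line. Let $F_1$ be the irreducible factor of $F$ in $\F_q[x,y,\zeta,w]$ which contains the line.

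Since its degree in $(x,y)$ is less than $p$, the polynomial $F_1$ is, up to a scalar, the product of the distinct conjugates of the line over $\F_q(\zeta,w)$. The field $W$ is purely inseparable over $\F_q(\zeta,w)$, so these are conjugates over $W$, and they contain branches of $g_j$. Hence $F_1$ is a product of $c\leqslant\kappa_j$ linear factors over $\overline W$. Its image in the field $A_j$ is not a unit, so it is zero. Thus $F_1$ satisfies the identity of Lemma~\ref{web} at every point of the set $S_j$ of zeros of $g_j$ in $S_0$.

Homogenise, with $X=(x,y,1)$ and $\Lambda=(\zeta,1,-w)$. We obtain a form $F_1(X;\Lambda)$ of bidegree $(c,D)$, where $D\leqslant3\delta$. For $a\in S_j$, the form $F_1(a;\Lambda)$ vanishes on the line
$$
\lambda_a:\quad a^{(p)}\cdot\Lambda=0 .
$$
On this line we also have $a\cdot\Lambda^{(P)}=0$. No point is on more than $r$ of the lines $\lambda_a$, since $S$ is an $(n,r)$-arc. These properties are preserved by $X\mapsto BX$, $\Lambda\mapsto(B^{(p)})^{-T}\Lambda$, for $B\in\mathrm{GL}_3(\F_q)$. As $c<q$, we may therefore assume that $F_1(0,0,1;\Lambda)\neq0$.

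Define two forms of degree $cP+D$ by
$$
E=F_1(0,\Lambda_3^P,-\Lambda_2^P;\Lambda),\qquad E'=F_1(\Lambda_3^P,0,-\Lambda_1^P;\Lambda).
$$
Reducing modulo $\Lambda_3^P$ shows that neither is divisible by $\Lambda_3^{D+1}$. Moreover, $E$ has degree at most $D$ in $\Lambda_1$, and $E'$ has degree at most $D$ in $\Lambda_2$. Hence their greatest common divisor $C$ has degree at most $3D$.

Let $a\in S_j$, and suppose that $\lambda_a$ is not a component of $C$. We claim that the restrictions of $E$ and $E'$ to $\lambda_a$ have a common factor of degree at least $P$. Restrict $\Lambda$ to $\lambda_a$. Then $F_1$ is non-zero and vanishes at $X=a$. It is still a product of linear forms in $X$ over an algebraic closure, since this is a closed condition.

The product of the factors which vanish at $a$ is proportional to the tangent cone at $a$, so it is defined over the function field of $\lambda_a$. By Gauss's lemma, $F_1$ is divisible on $\lambda_a$ by a bihomogeneous polynomial $\Pi(X\times a;\Lambda)$ of some degree $\mu\geqslant1$ in $X$. Both $E$ and $E'$ arise by substituting $X=Y\times\Lambda^{(P)}$ for a constant vector $Y$. For such an $X$ we have $X\times a=(Y\cdot a)\Lambda^{(P)}$ on $\lambda_a$. So both restrictions are multiples of $\Pi(\Lambda^{(P)};\Lambda)$. This form is non-zero, because $\lambda_a$ is not a component of $C$, and it has degree at least $\mu P$. The claim follows.

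Thus the scheme $Z$ defined by the coprime forms $E/C$ and $E'/C$ meets $\lambda_a$ in a scheme of length at least $P-3D$. By B\'ezout's theorem, $Z$ has length at most $(cP+D)^2$. Each point of $Z$ is on at most $r$ of the lines $\lambda_a$, and at most $3D$ of these lines are components of $C$. Hence
$$
(|S_j|-3D)(P-3D)\leqslant r(cP+D)^2 .
$$
The lemma follows, since $c\leqslant\kappa_j$ and $D\leqslant3P/p^5$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{prime}}

\begin{proof}[Proof of Theorem~\ref{main}]
If the bound fails then, after deleting points, there is an $(n,r)$-arc with $\delta=q/p^6$. By (\ref{left}) and Lemmas~\ref{kappa}, \ref{allstraight} and~\ref{straight},
$$
N\leqslant p^4\delta+2r\kappa^2P\leqslant(128r^5+1)P<q .
$$
This contradicts (\ref{sizeN}).
\end{proof}

For Theorem~\ref{prime} we need two facts about plane curves.

\begin{lemma}\label{separate}
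Let $T$ be a set of $\rho d$ affine rational points on an absolutely irreducible curve $\Gamma$ of degree $d$. For each $a\in T$ there is a polynomial of degree at most $\rho+d-2$ which vanishes on $T\setminus\{a\}$ but not at $a$.
\end{lemma}

\begin{proof}
Let $e=\lfloor\rho\rfloor+d-2$ and let $\mathcal I$ be the ideal sheaf of $T$ in $\Gamma$. It suffices to show that $H^1({\mathcal I}(e))=0$. By Serre duality, this space is dual to $\mathrm{Hom}({\mathcal I}(e),{\mathcal O}_\Gamma(d-3))$. A non-zero homomorphism would be injective with finite cokernel. Comparing Euler characteristics would then give $de-\rho d\leqslant d(d-3)$, which is false.
\end{proof}

\begin{lemma}\label{points}
Let $g\in\F_p[x,y]$ be absolutely irreducible of degree $d$, where $2\leqslant d<p$. Then $g$ has at most $d(p+d-1)/2$ zeros in $\F_p^2$, and fewer than $3d^2$ of them are singular points or flexes.
\end{lemma}

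\begin{proof}
The singular points and flexes are the common zeros of $g$ and
$$
J=g_{xx}g_y^2-2g_{xy}g_xg_y+g_{yy}g_x^2 .
$$
Suppose that $g$ divides $J$. Near a smooth point with tangent $y=0$, the curve is $y=\phi(x)$ for a power series $\phi$ with $\phi''=0$. Then $\phi$ has order at least $p$, whereas the tangent meets the curve with multiplicity at most $d$. So $g$ does not divide $J$. The second assertion now follows from B\'ezout's theorem, and the first is Theorem~0.1 of St\"ohr and Voloch \cite{SV}, whose hypotheses are that $p$ is odd and that $g$ does not divide $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
Let $\tau=\lfloor\sqrt{p/(2(r-1))}\rfloor-2$, so that $\tau\geqslant2$. Suppose that there is an $(n,r)$-arc with $n=(r-1)p+2-\tau$. Then $\delta=\tau+r-2<p$, and $\nu=\sqrt{2n}$ satisfies $(\tau+2)\nu\leqslant p$.

Let $G\in\F_p[x,y]$ be a non-zero polynomial of least degree $s$ which vanishes on $S_0$. Then $s(s+1)/2\leqslant n$, so $s<\nu$. For each irreducible factor $g$ of $G$, consider the points of $S_0$ at which $g'=G/g$ is non-zero. These sets are disjoint. We can therefore choose $g$, of degree $d$, such that its set $T$ has size $\rho d$ with $\rho\leqslant n/s$.

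By the minimality of $G$, no non-zero polynomial of degree less than $d$ vanishes on $T$. In particular, $T$ contains a smooth point of $g$, and so $g$ is absolutely irreducible.

For a smooth point $a\in T$, let $\lambda$ be the polynomial given by Lemma~\ref{separate}. Choose coordinates with $a$ at the origin and with $g=y+\epsilon x^2+\cdots$, where the omitted terms are multiples of $xy$, $y^2$ or $x^3$. Let the tangent $y=0$ contain $r-\mu_a$ points of $S$, so that $\mu_a\leqslant r-1$. By Lemma~\ref{roots},
\begin{equation}\label{local}
[x^iy^{\delta-i}]_a=0\ \text{ for }i<\mu_a,\qquad [x^{\mu_a}y^{\delta-\mu_a}]_a\neq0 .
\end{equation}
In each step below, we choose $\pi$ and $H$ so that $[\pi(X-b)H]_b$ is non-zero for $b=a$ and zero for all other $b\in S_0$. Lemma~\ref{derivs} then implies $\deg H\geqslant p-1$.

First, take any smooth $a\in T$. Write $x^{\mu_a}y^{r-1-\mu_a}=\pi\theta$, where $\theta$ is linear, and let
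$$
H=\theta\,g^{\tau-1}\lambda^2(g')^{\tau+1}.
$$
At each $b\neq a$, the polynomial $\pi(X-b)H$ vanishes to order greater than $\delta$. At $a$, its lowest form is a non-zero multiple of $x^{\mu_a}y^{\delta-\mu_a}$. Hence
$$
p-1\leqslant\deg H\leqslant(\tau+1)s+2\rho-3 .
$$
Since $2\rho\leqslant\nu^2/s$ and $(\tau+2)\nu\leqslant p$, this gives $((\tau+1)s-\nu)(s-\nu)>0$. As $s<\nu$, we conclude that
$$
(\tau+1)s<\nu\leqslant p/4,\qquad \rho>3p/8,\qquad d<p/12 .
$$
In particular $\rho>r$, so $d\geqslant2$. By Lemma~\ref{points}, we have $\rho\leqslant(p+d-1)/2$, and $T$ contains a smooth point which is not a flex.

From now on, for the point $a$ to be chosen, let
$$
H=g^\tau\lambda\,(g')^{\tau+2}.
$$
Its degree is at most $(\tau+2)s+\rho-d-2\leqslant p/3+p/2-2<p-1$. So it remains to choose $a$ and $\pi$.

Suppose that some smooth $a\in T$ has $\mu_a\leqslant r-2$. Take $\pi=x^{\mu_a}y^{r-2-\mu_a}$. As in the first step, only the term for $a$ is non-zero, and we have a contradiction.

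Suppose finally that $\mu_b=r-1$ for every smooth $b\in T$. Choose $a$ not to be a flex, so that $\epsilon\neq0$, and take $\pi=x^{r-3}$. If $b\notin T$, or if $b$ is a singular point of $g$, then $\pi(X-b)H$ vanishes to order greater than $\delta$ at $b$. If $b\in T\setminus\{a\}$ is smooth, then the order is at least $\delta$, and the part of degree $\delta$ is divisible by the $\tau$-th power of the equation of the tangent. Since $\delta-\tau<\mu_b$, the term for $b$ is zero by (\ref{local}).

At $a$, the only monomial of degree $\delta$ in $\pi H$ which is divisible by $x^{r-1}$ is $x^{r-1}y^{\tau-1}$. Its coefficient is $\tau\epsilon\lambda(a)g'(a)^{\tau+2}$, which is non-zero. By (\ref{local}) the term for $a$ is non-zero, and again we have a contradiction.
\end{proof}

\section{Conclusions}

The equations of Lemma~\ref{sumzero} hold for every $(n,r)$-arc in every Desarguesian plane. When $\delta$ is a small multiple of $q$ and $q$ is a high power of a large prime, they force the arc onto a curve, and no component of this curve can carry enough points. This lowers the leading constant $r-1$ in Barlotti's bound in every sufficiently large fixed characteristic. We have not tried to optimise the numbers $10^5r^5$ and $p^{-6}$.

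Several cases remain open. We prove nothing for $2\leqslant h\leqslant5$. For non-prime fields of small characteristic, the degree $p-1$ in Lemma~\ref{digits} leaves too little room for Lemmas~\ref{dim} and~\ref{web}. For prime fields, the proof of Theorem~\ref{prime} multiplies about $\delta$ copies of a curve of degree about $\sqrt{2n}$ and must stay below degree $p$, which limits $\delta$ to order $\sqrt{p/r}$. Whether $m_3(2,q)\leqslant cq$ holds for large $q$ with one constant $c<2$ independent of the characteristic, and in particular for prime $q$, is not decided here.

\end{document}
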